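\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode,tikz}
\usepackage{hyperref}

\algnotext{EndFor}
\algnotext{EndIf}
\algnotext{EndWhile}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{Contiguous Cake Cutting:\\ A Tight Approximation Threshold and the Power of Few Extra Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cake can always be divided without envy so that every agent gets a single interval, but such a division is hard to compute.
We determine exactly how much envy an efficient algorithm must allow when valuations are monotone.
A moving knife achieves envy $1/2$, and achieving any constant envy below $1/2$ is PPAD-hard.
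This is one case of a dichotomy that covers additive, multiplicative and mixed notions of approximation.
For fractionally subadditive valuations, the same reduction shows that envy below $1/4$ is PPAD-hard.
On the positive side, we show that for additive valuations a small relaxation of contiguity yields an approximation scheme.
For every constant $\varepsilon>0$, an $\varepsilon$-envy-free allocation can be computed in polynomial time in which no agent gets more than three intervals, and all but $O(1/\varepsilon^2)$ agents get at most two.
\end{abstract}

\section{Introduction}

In \emph{cake cutting}, a divisible resource, such as a stretch of coastline or the opening hours of a facility, is to be shared by agents who value its parts differently.
A division is \emph{envy-free} if nobody prefers another agent's share to her own, and \emph{contiguous} if every share is a single interval.
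By a theorem of \citet{Stromquist80}, the two properties can always be achieved together.
The theorem is very general.
In particular, it holds for all continuous \emph{monotone} valuations, where the only requirement is that enlarging an interval does not reduce its value.
This generality matters because contiguity is often desired precisely when values do not add up: the two halves of a lecture slot are of little use separately.

Finding such a division is another matter.
No finite protocol can do it \citep{Stromquist08}, so one asks for an \emph{$\varepsilon$-envy-free} division, in which each agent's envy is at most an $\varepsilon$ fraction of her value for the cake.
\citet{GHS20} asked how small $\varepsilon$ can be made in polynomial time for an arbitrary number of agents.
They achieved $\varepsilon=1/3$ for additive valuations and raised the possibility that small constants are out of reach.
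\citet{BK23} improved the guarantee to $1/4+o(1)$.
In the other direction, \citet{KRS26} recently proved PPAD-hardness for $n$ additive agents and $\varepsilon=\Theta(n^{-4})$.
To our knowledge, no standard class of valuations has had its threshold of hardness located at a positive constant.

This paper addresses two questions.
Where exactly does the approximation problem become hard?
And how much contiguity must be given up to make the envy arbitrarily small?

\subsection{Our Contributions}

Our main result answers the first question for monotone valuations.
\begin{quote}
\emph{A contiguous $\varepsilon$-envy-free allocation can be found in polynomial time if $\varepsilon\ge 1/2$, and finding one is PPAD-hard for every constant $\varepsilon<1/2$.}
\end{quote}
The result does not depend on measuring envy additively.
Suppose that an agent who receives value $u$ tolerates other pieces of value up to $\tau(u)$, where $\tau$ is continuous and non-decreasing and $\tau(u)\ge u$.
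If $\tau(\tau(0))\ge1$, one sweep of a moving knife satisfies everybody (Theorem~\ref{thm:knife}).
In \emph{every} other case the problem is PPAD-hard (Theorem~\ref{thm:main}).
For example, no constant multiplicative guarantee is attainable in polynomial time unless $\mathrm{PPAD}\subseteq\mathrm{FP}$.

The hardness proof is given in Section~\ref{sec:hardness}.
It goes through a combinatorial problem in which each agent wants one of at most six time slots and otherwise settles for a fallback location.
Since this problem involves no numerical values, its hardness transfers easily.
For fractionally subadditive valuations, it gives PPAD-hardness of every additive envy below $1/4$ and every envy ratio below $\sqrt2$ (Theorem~\ref{thm:xos}).
For indivisible items on a line, it shows that contiguous envy-freeness up to one item is PPAD-hard as soon as valuations take three distinct values, whereas two values are easy (Section~\ref{sec:indivisible}).

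We study the second question for additive valuations in Section~\ref{sec:algorithms}.
For every constant $\varepsilon>0$, we compute in polynomial time an $\varepsilon$-envy-free allocation of the whole cake with at most three intervals per agent and $2n+O(1/\varepsilon^2)$ cuts in total (Theorem~\ref{thm:scheme}).
Thus the number of intervals per agent need not grow with the precision.
In particular, $2n+o(n)$ cuts suffice for envy that vanishes as $n$ grows.

We do not determine the threshold for contiguous allocations with additive valuations.
Our hard instances are not additive, and the algorithm of \citet{BK23} shows that the additive threshold is at most $1/4$.

\subsection{Further Related Work}

\citet{Su99} presented a proof of Stromquist's theorem based on Sperner's lemma.
\citet{DQS12} showed that the approximate problem is PPAD-complete when preferences may depend on the entire partition, and \citet{GRRS24} extended the hardness in that model to much weaker fairness requirements.
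For a constant number of agents with monotone Lipschitz valuations, polylogarithmically many queries in $1/\varepsilon$ suffice for three agents \citep{DQS12}, four agents \citep{HR25} and five agents \citep{FHLT26,MS26}.
\citet{MS26} also proved PPAD-completeness for thirteen agents with succinctly described additive valuations and $\varepsilon$ given in binary.
Their reduction and that of \citet{KRS26} encode real numbers in cut positions and let $\varepsilon$ shrink with the instance.
Ours encodes bits in which agent receives which piece.
Like several other tight inapproximability results in PPAD, it starts from the \textsc{Pure-Circuit} problem of \citet{DFHM24}.

Without contiguity, $\varepsilon$-envy-freeness for additive valuations is attainable in time polynomial in $n$ and $1/\varepsilon$ \citep{LMMS04}.
That approach first cuts the cake into crumbs of value at most $\varepsilon$, which can take on the order of $n/\varepsilon$ cuts.
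Our approximation scheme borrows from \citet{ABKR19} the procedure in which agents repeatedly exchange their interval for a better unallocated one; it is also the starting point of \citet{BK23}.
These works attach each leftover interval to a neighboring piece, which creates constant envy.
We instead send it to a piece chosen by a matching.

For indivisible items on a line, contiguous allocations that are envy-free up to one item exist for all monotone valuations \citep{Igarashi23}, extending results of \citet{Bilo22}.
\citet{KRS26} proved that finding one is PPAD-complete for binary additive valuations.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $|I|$ for the length of an interval $I$.
The cake is $[0,1]$ and there are $n$ agents.
A \emph{monotone valuation} $v$ assigns a value $v(a,b)=v([a,b])$ to every interval.
It is continuous in $(a,b)$, satisfies $v(a,a)=0$ and $v(0,1)=1$, and has $v(I)\le v(J)$ whenever $I\subseteq J$.
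A valuation is \emph{additive} if it is the integral of a non-negative density, in which case it also applies to finite unions of intervals.
It is \emph{fractionally subadditive} if it is the maximum of finitely many such integrals.

A \emph{contiguous allocation} consists of cuts $0=x_0\le x_1\le\dots\le x_n=1$ and a bijection between the agents and the pieces $[x_{k-1},x_k]$.
We denote the share of agent $i$ by $A_i$.

\begin{definition}
A \emph{tolerance} is a continuous non-decreasing function $\tau:[0,\infty)\to[0,\infty)$ with $\tau(u)\ge u$ for all $u$.
An allocation is \emph{$\tau$-envy-free} if $v_i(A_j)\le\tau(v_i(A_i))$ for all $i,j\in[n]$.
\end{definition}

The tolerance $\tau(u)=u+\varepsilon$ gives \emph{$\varepsilon$-envy-freeness}, and $\tau(u)=\alpha u$ gives \emph{envy ratio $\alpha$}.
The tolerance is always fixed and is not part of the input.
A contiguous $\tau$-envy-free allocation exists because an exactly envy-free one does.
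For $\varepsilon>0$ and Lipschitz valuations that can be evaluated in polynomial time, finding a contiguous $\varepsilon$-envy-free allocation lies in PPAD by the standard Sperner argument \citep{DQS12,HR25}.

Our algorithms use the two queries of the \emph{Robertson-Webb model}.
An \emph{evaluate} query returns $v_i(a,b)$.
A \emph{cut} query returns the leftmost $b$ for which $v_i(a,b)$ equals a given value, if there is one.
Our hardness results concern explicitly given piecewise linear valuations, for which both queries can be answered in polynomial time.

\section{Approximation Algorithms}
\label{sec:algorithms}

We give two algorithms.
The first is contiguous and applies to all monotone valuations.
It is the moving-knife procedure of \citet[Algorithm~1]{GHS20} with a different stopping value, and we include it because Section~\ref{sec:hardness} shows that it is optimal.
The second applies to additive valuations and reaches arbitrarily small envy with few extra cuts.

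\begin{algorithm}
\caption{Moving Knife for Monotone Valuations}\label{alg:knife}
\begin{algorithmic}[1]
\State $s\leftarrow\min\{\tau(0),1\}$, \ $\ell\leftarrow0$, \ $U\leftarrow[n]$
\While{some agent $i\in U$ has $v_i(\ell,1)\ge s$}
\State For each such $i$, find the leftmost point $r_i$ with $v_i(\ell,r_i)=s$.
\State Give $[\ell,r_j]$ to an agent $j$ with the smallest $r_j$.
\State $\ell\leftarrow r_j$, \ $U\leftarrow U\setminus\{j\}$
\EndWhile
\If{$U\ne\emptyset$}
\State Give $[\ell,1]$ to one agent of $U$ and empty pieces to the others.
\Else
\State Append $[\ell,1]$ to the last piece.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:knife}
Let $\tau$ be a tolerance with $\tau(\tau(0))\ge1$.
For monotone valuations, Algorithm~\ref{alg:knife} computes a contiguous $\tau$-envy-free allocation with $O(n^2)$ queries and operations.
In particular, it can compute a contiguous $1/2$-envy-free allocation.
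\end{theorem}

\begin{proof}
The loop has at most $n$ iterations, each with $O(n)$ queries.
An agent who leaves $U$ gets value at least $s$.
Since $\tau(s)\ge1$, she tolerates every piece.
An agent who never leaves $U$ values each piece cut in the loop at most $s$, by monotonicity and the choice of $j$, and she values the final interval $[\ell,1]$ below $s$.
Since $s\le\tau(0)$, she also tolerates every piece.
\end{proof}

We now turn to additive valuations.
Fix $\varepsilon\in(0,1]$ and let
\[
\theta=\varepsilon/3,\qquad K=\lceil 4/\theta^2\rceil=\lceil 36/\varepsilon^2\rceil .
\]
Algorithm~\ref{alg:scheme} first divides the cake into $K$ \emph{cells}, each of which has small value on average.
It then finds for every agent $i$ an interval $P_i$ inside one cell, her \emph{core}.
A \emph{gap} is a maximal subinterval of a cell that has positive length and does not overlap any core.
Cores and gaps are together called \emph{parts}.
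A part is \emph{heavy} for agent $i$ if she values it more than $\theta$, and two distinct parts \emph{conflict} if they are heavy for a common agent.
The last phase distributes the gaps so that no share contains two conflicting parts.

\begin{algorithm}
\caption{Nearly Contiguous $\varepsilon$-Envy-Free Allocation for Additive Valuations}\label{alg:scheme}
\begin{algorithmic}[1]
\Statex $\triangleright$ Phase 1: cells
\State Each agent marks $K-1$ points that split the cake into $K$ intervals of value $1/K$ to her.
\State Sort all marks, with multiplicity, as $z_1\le\dots\le z_{(K-1)n}$.
\State Divide the cake into $K$ cells at the points $z_n,z_{2n},\dots,z_{(K-1)n}$.
\Statex $\triangleright$ Phase 2: cores
\State $P_i\leftarrow\emptyset$ for all $i\in[n]$
\While{there is a gap $[a,b]$ such that some agent $i$ has $v_i(a,b)\ge v_i(P_i)+\theta$}
\State For each such $i$, find the leftmost point $r_i$ with $v_i(a,r_i)=v_i(P_i)+\theta$.
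\State An agent $j$ with the smallest $r_j$ releases her core and takes $P_j\leftarrow[a,r_j]$.
\EndWhile
\Statex $\triangleright$ Phase 3: gaps
\State Add empty gaps until there are at least $n$ gaps, and select any $n$ of them.
\State Match them to the $n$ cores with no conflicting pair. Agent $i$ gets $P_i$ and its partner.\label{line:match}
\For{each remaining gap $G$}
\State Give $G$ to an agent who holds only one gap and no part that conflicts with $G$.\label{line:rest}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:scheme}
For $n\ge2K$ agents with additive valuations, Algorithm~\ref{alg:scheme} computes an $\varepsilon$-envy-free allocation of the whole cake in time polynomial in $n$ in the Robertson-Webb model.
Every agent gets at most three intervals, and all but $K$ agents get at most two.
\end{theorem}

\begin{proof}
\emph{Phase 1.}
The interior of a cell $C$ contains at most $n-1$ marks.
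If $m_i$ of them belong to agent $i$, then $v_i(C)\le(m_i+1)/K$.
Hence
\begin{equation}\label{eq:cell}
\sum_{i\in[n]}v_i(C)<2n/K .
\end{equation}

\emph{Phase 2.}
Each iteration raises one agent's value for her own core by $\theta$, so there are at most $n/\theta$ iterations.
A cell with $t$ cores has at most $t+1$ gaps, so there are never more than $n+K$ gaps.
When a core is created, every agent $i$ values it at most $v_i(P_i)+\theta$, by the choice of $j$.
This remains true later because $v_i(P_i)$ never decreases.
Together with the stopping condition, this shows that at the end of the phase
\begin{equation}\label{eq:part}
v_i(X)\le v_i(P_i)+\theta\qquad\text{for every agent $i$ and every part $X$.}
\end{equation}

\emph{Phase 3.}
Every part lies in a cell, so by \eqref{eq:cell} it is heavy for fewer than $2n/(K\theta)$ agents.
The parts do not overlap, so each agent has fewer than $1/\theta$ heavy parts.
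Each part therefore conflicts with fewer than $2n/(K\theta^2)\le n/2$ others.

Consider the bipartite graph of non-conflicting pairs between the $n$ selected gaps and the $n$ cores.
All its degrees exceed $n/2$.
A non-empty set of at most $n/2$ gaps thus has more than $n/2$ neighbors, and a larger set is adjacent to every core.
By Hall's theorem, the matching in line~\ref{line:match} exists.
At most $K$ gaps remain.
When one of them is placed, fewer than $n/2$ agents are excluded by a conflict, and fewer than $K\le n/2$ agents already hold two gaps.
So line~\ref{line:rest} always finds an agent.
This proves the bounds on the number of intervals.
All steps take time polynomial in $n$, since $1/\theta\le K\le n$.

Finally, fix agents $i$ and $j$.
The share $A_j$ consists of at most three parts, of which at most one is heavy for $i$.
Applying \eqref{eq:part} to the part that $i$ values most gives
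\[
v_i(A_j)\le\bigl(v_i(P_i)+\theta\bigr)+2\theta\le v_i(A_i)+\varepsilon .\qedhere
\]
\end{proof}

If $n<2K$, the exhaustive search of \citet{BN22} finds a contiguous $\varepsilon$-envy-free allocation with $O(n/\varepsilon)$ queries, in time bounded by a function of $\varepsilon$ alone.
We therefore obtain a polynomial-time approximation scheme for any number of agents.
Theorem~\ref{thm:scheme} also allows $\varepsilon$ to decrease with $n$.
For instance, when $n$ is large, it gives envy $n^{-1/3}$ with $2n+O(n^{2/3})$ cuts.

\section{Hardness of Approximation}
\label{sec:hardness}

We now show that the moving knife cannot be beaten.

\begin{theorem}\label{thm:main}
Let $\tau$ be a tolerance with $\tau(\tau(0))<1$.
Finding a contiguous $\tau$-envy-free allocation for monotone valuations is PPAD-hard.
In particular, this holds for $\varepsilon$-envy-freeness with any constant $\varepsilon<1/2$, and for any constant envy ratio.
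\end{theorem}

\begin{theorem}\label{thm:xos}
Let $\tau$ be a tolerance with $\tau(\tau(1/2))<1$.
Finding a contiguous $\tau$-envy-free allocation for fractionally subadditive valuations is PPAD-hard.
In particular, this holds for $\varepsilon$-envy-freeness with any constant $\varepsilon<1/4$, and for any constant envy ratio $\alpha<\sqrt2$.
\end{theorem}

In both theorems, the valuations are explicit and piecewise linear, with Lipschitz constants polynomial in $n$.
We outline the idea before giving the full proof.

\begin{proof}[Proof Sketch]
Take $\varepsilon<1/2$.
An agent gets value $1$ from any one of a few \emph{slots}, and value $1/2$ from even a small portion of her \emph{home}.
A slot that is cut in the middle is worthless.
Some piece always contains enough of her home, so she cannot accept value $0$.
She must therefore be at home or occupy a slot, in which case we call her \emph{active}.
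Moreover, she can be at home only if all of her slots are cut.
Each agent thus carries one bit between two distant places on the cake.

We arrange overlapping slots so that the $k$th cut is forced to lie near position $10k$, where it can be \emph{early} or \emph{late}.
Along a \emph{track} of consecutive pieces, an early cut forces the next cut to be early, and a late cut forces the next cut to be late.
This lets one bit control many agents.
The first piece of a track contains the home of an input agent.
A single such piece cannot detect her presence reliably, but a group of tracks can.
The group shares $f$ \emph{counters}, who compete for the vacated homes.
If fewer than $f$ homes are vacated, some counter is left out, and her envy makes all tracks early.
If more than $f$ are vacated, the counters run out and some track must be late.

When exactly $f$ homes are vacated, a track may be undecided for a while, but once it is late it stays late.
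So of two consecutive groups of outputs, at least one is unanimous.
This is the property needed to simulate \textsc{Pure-Circuit}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:xos}}

We work with a cake $[0,\Lambda]$ of polynomially bounded integer length, which can be rescaled to $[0,1]$.
A \emph{block} is an interval $[z,z+1]$ with $z$ an integer.
A \emph{slot} is an interval $Y=[p,q]$ with integer endpoints and $q-p\ge3$.
Its \emph{end blocks} are $Y^-=[p,p+1]$ and $Y^+=[q-1,q]$.
An interval $[a,b]$
\begin{itemize}
\item \emph{meets} a block if their intersection has positive length;
\item \emph{spans} $Y$ if it meets both end blocks, that is, if $a<p+1$ and $b>q-1$;
\item \emph{covers} $Y$ if $a\le p$ and $b\ge q$.
\end{itemize}

\begin{definition}
In a \emph{slot instance}, every agent has a block, her \emph{home}, and a non-empty list of slots.
In a contiguous allocation, an agent is \emph{active} if her piece spans one of her slots, and \emph{inactive} otherwise.
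The allocation is \emph{admissible} if the following hold for every inactive agent:
\begin{itemize}
\item[(A1)] her piece meets her home;
\item[(A2)] no piece covers any of her slots.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:slots}
Finding an admissible allocation of a slot instance is PPAD-hard, even if every agent has at most six slots and $\Lambda=O(n)$.
\end{lemma}

We prove the lemma in Section~\ref{sec:slots}, and first deduce the two theorems from it.
Given a slot instance with $n$ agents, split the home of agent $i$ into $n$ intervals $D_i^1,\dots,D_i^n$ of equal length, and let
\[
h_i(I)=\max_{t\in[n]}\ n\,|I\cap D_i^t|\ \in[0,1].
\]
A contiguous allocation has only $n-1$ cuts, so some $D_i^t$ lies within a single piece.
That piece has $h_i=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By continuity of $\tau$, there is a rational constant $T>\tau(0)$ with $\tau(T)<1$.
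Note that $T<1$.
Define
\begin{equation}\label{eq:val}
v_i(I)=\max\Bigl\{\,T\,h_i(I),\ \max_{Y}\ \min\bigl\{|I\cap Y^-|,\,|I\cap Y^+|\bigr\}\Bigr\},
\end{equation}
where $Y$ ranges over the slots of agent $i$.
This is a monotone valuation, and the whole cake has value $1$.

Consider a contiguous $\tau$-envy-free allocation and an inactive agent $i$.
Every slot term in \eqref{eq:val} vanishes on $A_i$, so $v_i(A_i)=T\,h_i(A_i)\le T$.
She values some piece at least $T>\tau(0)$, so $v_i(A_i)>0$.
This gives (A1).
She values every piece at most $\tau(T)<1$, whereas a piece covering one of her slots would have value $1$.
This gives (A2).
The allocation is therefore admissible, and the theorem follows from Lemma~\ref{lem:slots}.
\end{proof}

This argument also shows that every slot instance has an admissible allocation.

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Choose a rational constant $T>\tau(1/2)$ with $\tau(T)<1$, so that $1/2<T<1$.
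In \eqref{eq:val}, replace the minimum by the average $\frac12(|I\cap Y^-|+|I\cap Y^+|)$.
The resulting valuation is fractionally subadditive, and the whole cake still has value $1$.

Consider a contiguous $\tau$-envy-free allocation and an inactive agent $i$.
Every slot term is at most $1/2$ on $A_i$, so $v_i(A_i)\le T$, and (A2) follows as before.
She values some piece at least $T>\tau(1/2)$, so $v_i(A_i)>1/2$.
Hence $h_i(A_i)>0$, which gives (A1).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:slots}}
\label{sec:slots}

An instance of \textsc{Pure-Circuit} consists of nodes and gates.
Each gate involves three distinct nodes $u,v,w$, and each node is the output of exactly one gate.
The task is to assign a value $y(u)\in\{0,1,\bot\}$ to every node so that all gates are satisfied.
There are two types of gates.
\begin{itemize}
\item \textsf{NOR}, with inputs $u,v$ and output $w$.
If $y(u)=y(v)=0$, then $y(w)=1$.
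If $y(u)=1$ or $y(v)=1$, then $y(w)=0$.
\item \textsf{PURIFY}, with input $u$ and outputs $v,w$.
At least one of $y(v),y(w)$ lies in $\{0,1\}$.
If $y(u)\in\{0,1\}$, then $y(v)=y(w)=y(u)$.
\end{itemize}
\citet{DFHM24} proved that this problem is PPAD-complete.

We may assume that each node is an input of at most one gate.
Indeed, if $u$ is an input of $d\ge2$ gates, attach to $u$ a binary tree of \textsf{PURIFY} gates with $d$ leaves, and let each of the $d$ gates read its own leaf.
Whenever $y(u)\in\{0,1\}$, all leaves have the value $y(u)$.
So a solution of the new instance restricts to a solution of the old one.

\paragraph{Columns.}
The slot instance is a sequence of $N$ \emph{columns}, each of which is a \emph{head} or a \emph{relay}.
Whenever column $k$ is under discussion, we write $c=10(k-1)$.
Column $k$ has the following intervals, shown in Figure~\ref{fig:column}.
\begin{center}
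\begin{tabular}{lll}
\hline
every column & reserve slot & $R_k=[c+7,\ c+15]$\\
 & fence & $F_k=[c+6,\ c+16]$\\
\hline
head & input block & $H_k=[c+8,\ c+9]$\\
 & counter slot & $Q_k=[c+7,\ c+11]$\\
\hline
relay & early slot & $E_k=[c+2,\ c+10]$\\
 & fence & $F'_k=[c+1,\ c+11]$\\
 & late slot & $L_k=[c+7,\ c+14]$\\
\hline
\end{tabular}
\end{center}
Fences are also slots.
For each reserve slot and each fence we introduce a new agent who has this slot and no other.
A \emph{track of length $r$} is a head followed immediately by $r$ relays.

\begin{figure}
\centering
\begin{tikzpicture}[x=0.6cm,y=0.55cm,font=\small]
\foreach \a/\b/\h/\t in {6/16/7/{F_k},7/15/6/{R_k},8/9/4.7/{H_k},7/11/3.7/{Q_k},1/11/2.4/{F'_k},2/10/1.4/{E_k},7/14/0.4/{L_k}}{
  \fill[black!25] (\a,\h) rectangle (\b,\h+0.6);
  \node[left] at (\a,\h+0.3) {$\t$};
}
\draw[dotted] (-4,5.65) -- (17,5.65);
\draw[dotted] (-4,3.35) -- (17,3.35);
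\node[right] at (-4,6.8) {every column};
\node[right] at (-4,4.5) {head};
\node[right] at (-4,1.7) {relay};
\draw (0,0) -- (17,0);
\foreach \p in {0,...,16}{\draw (\p,0) -- (\p,-0.15) node[below,font=\scriptsize] {\p};}
\draw[dashed] (11,0) -- (11,8.6);
\draw[dashed] (13,0) -- (13,8.6);
\node[left] at (11,8.25) {early};
\node[right] at (13,8.25) {late};
\end{tikzpicture}
\caption{The intervals of column $k$, with positions measured from $c=10(k-1)$. The column is early or late according to where the $k$th cut falls.}
\label{fig:column}
\end{figure}

\paragraph{Gadgets.}
A gadget with $d$ \emph{input agents} and \emph{threshold} $f\ge1$ consists of $d$ tracks.
The home of the $j$th input agent is the input block of the head of the $j$th track.
The gadget introduces $f$ new agents, its \emph{counters}.
The slots of each counter are the counter slots of all $d$ heads.
There are two kinds of gadgets, which differ in their \emph{output agents}.
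\begin{itemize}
\item A \emph{Threshold-Gadget} with parameters $(d,f,r)$ has tracks of length $r$ and has $r$ output agents.
The slots of the $\ell$th output agent are the late slots of the $\ell$th relays of all $d$ tracks.
For each early slot we introduce a new agent who has this slot and no other.
\item A \emph{Negation-Gadget} has $d=6$, $f=1$, tracks of length $1$, and six output agents.
The only slot of the $j$th output agent is the early slot of the $j$th track.
The late slots belong to nobody.
\end{itemize}
In both cases, every early slot belongs to exactly one agent and is her only slot.

\paragraph{Instance.}
Each node of the circuit is represented by three agents.
\begin{itemize}
\item A \textsf{PURIFY} gate with input $u$ and outputs $v,w$ becomes a Threshold-Gadget with parameters $(3,1,6)$.
Its input agents are the agents of $u$.
Its first three output agents are the agents of $v$, and its last three are the agents of $w$.
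\item A \textsf{NOR} gate with inputs $u,v$ and output $w$ becomes two gadgets.
The first is a Negation-Gadget whose input agents are the six agents of $u$ and $v$.
Its six output agents are new, and they are the input agents of a Threshold-Gadget with parameters $(6,5,3)$.
The output agents of the latter are the agents of $w$.
\end{itemize}
We place all tracks one after another in any order, and set $\Lambda=10N+11$.
Every agent who is not an input agent has the home $[10N+10,\,10N+11]$.
Each agent now has one home and between one and six slots, and each input block is the home of exactly one agent.
The construction takes polynomial time, and $\Lambda=O(n)$ because each column has its own reserve agent.

\paragraph{Locating the cuts.}
Fix an admissible allocation, and let $X_k=[x_{k-1},x_k]$ be its $k$th piece from the left.

\begin{claim}\label{clm:fence}
The agent of every fence is inactive. Consequently, no piece covers a fence.
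\end{claim}

\begin{proof}
Suppose that the agent of $F_k$ is active.
Her piece spans $F_k$ and therefore covers $R_k$.
By (A2), the agent of $R_k$ is active.
That agent has no other slot, so her piece spans $R_k$.
The pieces of two different agents then overlap in an interval of positive length, which is impossible.
The same argument applies to $F'_k$, with $E_k$ in place of $R_k$.
The second statement follows from (A2).
\end{proof}

\begin{claim}\label{clm:locate}
For every $k\in[N]$ we have $c-2<x_{k-1}<c+6$ and $c+8<x_k<c+16$, and one of the following holds.
\begin{itemize}
\item[(a)] $X_k$ spans a slot of column $k$ that belongs to the owner of $X_k$ and is not a fence. In this case $x_k>c+9$.
\item[(b)] Column $k$ is a head, its input agent owns $X_k$, and she is inactive.
\end{itemize}
\end{claim}

\begin{proof}
We use induction on $k$.
The bounds on $x_{k-1}$ hold for $k=1$ because $x_0=0$.
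For $k>1$ they are the bounds on the right endpoint of $X_{k-1}$ given by the induction hypothesis.
Since $X_k$ does not cover $F_k$, we get $x_k<c+16$.

Slots of earlier columns start at or before $c-3$, and slots of later columns end at or after $c+20$.
So $X_k$ spans none of them.
If the owner of $X_k$ is active, then $X_k$ must span one of her slots in column $k$, and by Claim~\ref{clm:fence} this slot is not a fence.
All slots of column $k$ end at or after $c+10$, so $x_k>c+9$.
This is case (a).

Suppose instead that the owner is inactive.
By (A1), $X_k$ meets her home.
The only homes that $X_k$ can meet are $H_{k-1}=[c-2,c-1]$ and $H_k$, provided that the respective columns are heads.
If $X_k$ meets $H_{k-1}$, then $x_{k-1}<c-1$, so case (a) fails for column $k-1$.
Then case (b) holds for that column, and the only agent with home $H_{k-1}$ already owns $X_{k-1}$.
Hence the home of the owner of $X_k$ is $H_k$.
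This is case (b), and $x_k>c+8$ because $X_k$ meets $H_k$.
\end{proof}

We will use two consequences of Claim~\ref{clm:locate}.
\begin{itemize}
\item[(C1)] \emph{Only $X_k$ can span a slot of column $k$.}
A piece that spans such a slot starts before $c+8$ and ends after $c+9$.
Earlier pieces end before $c+6$, and later pieces start after $c+8$.
\item[(C2)] \emph{A head is in case (a) if and only if its input agent is active.}
In case (b) she is inactive.
In case (a), $X_k$ contains her home and belongs to an active agent, so (A1) prevents her from being inactive.
\end{itemize}

\paragraph{Propagating the signals.}
Call column $k$ \emph{early} if $x_k<10k+1$, and \emph{late} if $x_k>10k+3$.
A column may be neither.

\begin{claim}\label{clm:head}
Consider a gadget with threshold $f$ in which exactly $a$ input agents are active.
At least $a-f$ of its heads are late.
If $a<f$, then all of its heads are early.
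\end{claim}

\begin{proof}
By (C2), exactly $a$ heads of the gadget are in case (a).
The piece of such a head $k$ belongs to a counter or to the agent of $R_k$.
There are only $f$ counters, so for at least $a-f$ of these heads $X_k$ spans $R_k$.
Then $x_k>c+14$, and the head is late.

By (C1), every active counter owns the piece of one of these $a$ heads.
If $a<f$, some counter is therefore inactive.
By (A2), for no head $k$ of the gadget does $X_k$ cover $Q_k$.
Since $x_{k-1}<c+6$, this means that $x_k<c+11$, so the head is early.
\end{proof}

\begin{claim}\label{clm:relay}
Let column $k$ be a relay.
\begin{itemize}
\item[(i)] If column $k-1$ is early, then column $k$ is early and the agent of $E_k$ is active.
\item[(ii)] If column $k-1$ is late, then column $k$ is late, the agent of $E_k$ is inactive, and the agent of $L_k$, if there is one, is active.
\item[(iii)] If some piece spans $L_k$, then column $k$ is late.
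\end{itemize}
\end{claim}

\begin{proof}
A relay is always in case (a).
So $X_k$ spans one of $E_k,L_k,R_k$ and belongs to the agent of that slot.

(i) We have $x_{k-1}<c+1$.
Since $X_k$ does not cover $F'_k$, we get $x_k<c+11$, so column $k$ is early.
Then $X_k$ spans neither $L_k$ nor $R_k$.
It therefore spans $E_k$ and belongs to the agent of $E_k$.

(ii) We have $x_{k-1}>c+3$, so $X_k$ does not span $E_k$.
By (C1), the agent of $E_k$ is inactive.
The piece $X_k$ spans $L_k$ or $R_k$, so $x_k>c+13$ and column $k$ is late.
If $X_k$ belongs to the agent of $L_k$, then she is active.
Otherwise $X_k$ spans $R_k$, so $x_k>c+14$.
Since also $x_{k-1}<c+6$, the piece covers $L_k$, and the agent of $L_k$ is active by (A2).

(iii) By (C1), the piece is $X_k$, and so $x_k>c+13$.
\end{proof}

\begin{claim}\label{clm:gadget}
Consider a gadget in which exactly $a$ input agents are active.
\begin{itemize}
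\item[(i)] In a Threshold-Gadget, all output agents are inactive if $a<f$, and all are active if $a>f$.
For any $a$, if an output agent is active, then so are all later output agents.
\item[(ii)] In a Negation-Gadget, all six output agents are active if $a=0$, and at most four are active if $a\ge3$.
\end{itemize}
\end{claim}

\begin{proof}
(i) If $a<f$, then all columns of the gadget are early, by Claims~\ref{clm:head} and~\ref{clm:relay}(i).
By Claim~\ref{clm:relay}(iii) none of its late slots is spanned, so all output agents are inactive.
If $a>f$, then some head is late.
Applying Claim~\ref{clm:relay}(ii) along its track shows that all output agents are active.
Finally, suppose that the $\ell$th output agent is active.
By Claim~\ref{clm:relay}(iii), the $\ell$th relay of some track is late.
Applying Claim~\ref{clm:relay}(ii) along the rest of that track shows that all later output agents are active.

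(ii) If $a=0$, then all six heads are early, and Claim~\ref{clm:relay}(i) makes all output agents active.
If $a\ge3$, then at least two heads are late, and Claim~\ref{clm:relay}(ii) makes the corresponding output agents inactive.
\end{proof}

\paragraph{Reading off a solution.}
For each node $u$, set $y(u)=1$ if its three agents are all active, $y(u)=0$ if they are all inactive, and $y(u)=\bot$ otherwise.
This takes polynomial time.
We check both types of gates using Claim~\ref{clm:gadget}.

Consider a \textsf{PURIFY} gate with input $u$ and outputs $v,w$.
Its gadget has threshold $1$.
If $y(u)=0$, then $a=0$ and so $y(v)=y(w)=0$.
If $y(u)=1$, then $a=3$ and so $y(v)=y(w)=1$.
Whatever the value of $u$, consider the third output agent.
If she is active, then so are the last three, and $y(w)=1$.
If she is inactive, then so are the first two, and $y(v)=0$.
The gate is satisfied.

Consider a \textsf{NOR} gate with inputs $u,v$ and output $w$.
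If $y(u)=y(v)=0$, then all six output agents of the Negation-Gadget are active.
This exceeds the threshold $5$ of the second gadget, so $y(w)=1$.
If $y(u)=1$ or $y(v)=1$, then at least three input agents of the Negation-Gadget are active, and so at most four of its output agents are.
This is below the threshold $5$, so $y(w)=0$.
The gate is satisfied.

Every admissible allocation thus yields a solution of the \textsc{Pure-Circuit} instance, which proves Lemma~\ref{lem:slots}.\qed

\section{Hardness for Indivisible Items}
\label{sec:indivisible}

Lemma~\ref{lem:slots} also gives a sharp boundary in the discrete setting.
Here the items lie on a line, all of them must be allocated, and each agent receives a possibly empty set of consecutive items.
Valuations are monotone set functions that vanish on the empty set.
An allocation is \emph{envy-free up to $t$ items} (EF$t$) if for all agents $i,j$ there is a set $S\subseteq A_j$ of at most $t$ items with $v_i(A_i)\ge v_i(A_j\setminus S)$.
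In the hard instances of \citet{KRS26}, the valuations are additive and take a number of distinct values that grows with the instance.
For monotone valuations, three values are enough.

\begin{theorem}\label{thm:discrete}
If all valuations take values in $\{0,1\}$, a contiguous EF$1$ allocation can be found in polynomial time.
If they take values in $\{0,1,2\}$, finding a contiguous EF$t$ allocation is PPAD-hard for every constant $t\ge1$.
\end{theorem}

\begin{proof}
For the first statement, repeatedly find the shortest prefix of the remaining items that has value $1$ for some unserved agent, and give it to such an agent.
When this is no longer possible, give the remaining items to an unserved agent, or to the last served agent if all are served.
Served agents have the largest possible value.
An unserved agent has value $0$ for the remaining items, and for each prefix once its last item is removed.
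So the allocation is EF$1$.

For the second statement, take a slot instance with $n$ agents and divide every block into $tn+1$ items of equal length.
An agent has value $2$ for a set that contains an item from each end block of one of her slots.
She has value $1$ for any other set that contains an item of her home, and value $0$ for all remaining sets.

A contiguous EF$t$ allocation of the items is also a contiguous allocation of the cake.
Consider an inactive agent.
Her own value is at most $1$.
Some share contains at least $t+1$ items of her home, and so keeps a value of at least $1$ after any $t$ items are removed.
Her own value is therefore $1$, which gives (A1).
A share covering one of her slots would keep the value $2$ after any $t$ items are removed, which gives (A2).
The allocation is admissible, and Lemma~\ref{lem:slots} applies.
\end{proof}

\section{Conclusion}

For monotone valuations, the approximability of contiguous envy-free cake cutting is now settled.
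Unless $\mathrm{PPAD}\subseteq\mathrm{FP}$, a tolerance can be guaranteed in polynomial time exactly when a single sweep of a moving knife guarantees it.
For additive valuations, about twice the minimum number of cuts makes arbitrarily small envy efficiently attainable.

The main question that we leave open is the exact threshold for contiguous allocations with additive valuations.
Our reduction uses non-additivity in two places: a home keeps its value however it is cut, and a slot loses all of its value when it is cut in the middle.
Theorem~\ref{thm:xos} dispenses with the second property but still relies on the first.
We also do not know whether its bounds of $1/4$ and $\sqrt2$ are tight.
Finally, it would be interesting to remove the few third intervals from Theorem~\ref{thm:scheme}, and to decide whether $O(n)$ cuts allow a running time polynomial in both $n$ and $1/\varepsilon$ for all $\varepsilon$.

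\end{document}
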